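\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Exact ballistic-diffusive crossover and logarithmic size correction in a quantum harmonic chain with self-consistent reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the crossover from ballistic to diffusive heat transport in a harmonic chain with fixed ends. Its $N$ sites are coupled to Ohmic reservoirs, the interior ones being self-consistent and of strength $\g'$. The linear response current has been described by $J=\kappa\Delta T/(N+\ell)$, with a constant $\ell=3/\g'$ inferred from numerical solutions. We prove that at weak coupling $\g'\ell$ tends to a strictly increasing function of $\g'N$. We obtain this function and the temperature profile in closed form, for every temperature and every end coupling. At fixed $\g'$ the length $\ell$ has no limit and grows as $2\ln N/(\pi\g'\kappa)$. One asymptotic formula, uniform in $\g'N$, covers both regimes.
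\end{abstract}

\maketitle

According to Fourier's law, the thermal resistance of a wire is proportional to its length. An ordered harmonic chain violates the law, since its resistance tends to a constant \cite{rll}. Self-consistent reservoirs at the interior sites restore it \cite{brv}, as was proved for the classical chain in Ref.~\cite{bll}. The quantum conductivity $\kappa(T)$ was obtained in Refs.~\cite{vr,dr}. The passage between the two regimes is less well understood. From numerical solutions and a persistent random walk picture, Roy \cite{roy} proposed a linear temperature profile with jumps at the ends and a current $\kappa\Delta T/(N+3/\g')$. Later numerical work treated large bias \cite{bs}. Chains with reflectionless contacts were compared with a Boltzmann equation in which each frequency relaxes separately \cite{sot}, and were described by a temperature dependent mean free path \cite{hy}. The classical model has the same covariances as a chain with velocity flips \cite{dvl}. For these covariance equations Landi and de Oliveira \cite{lo} fitted a law of the same form as Roy's. In the limit of infinitely strong noise they also observed numerically a relative correction of order $(\ln N)/N$. Time dependent kinetic equations have been derived for classical chains with flips \cite{lmn} and for infinite chains with a point thermostat \cite{kors}. To our knowledge, neither the stationary crossover function nor the size correction at finite coupling has been derived. Here we derive both from the quantum Langevin equations.

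We take the model of Ref.~\cite{roy}. It has $N\ge3$ unit masses joined by unit springs, with $x_0=x_{N+1}=0$ and
\beq
\ddot x_l=x_{l+1}-2x_l+x_{l-1}-\g_l\dot x_l+\eta_l .
\eeq
The noise $\eta_l$ comes from an Ohmic reservoir at temperature $T_l$, and $\hbar=k_B=1$. The couplings are $\g_1=\g_N=\g$, and $\g_l=\g'$ otherwise. The temperatures $T_1=T_L$ and $T_N=T_R$ are given, and $\Delta T=T_L-T_R$. In linear response about $T$, the heat current out of reservoir $l$ is \cite{dr}
\beq
J_l=\sum_mK_{lm}(T_l-T_m),\qquad
K_{lm}=\int_0^\infty 4\g_l\g_m\om^2|G_{lm}|^2\,d\mu,\qquad
d\mu=\frac{(\om/2T)^2}{\sinh^2(\om/2T)}\frac{d\om}{2\pi}.
\label{net}
\eeq
Here $G^{-1}(\om)$ is tridiagonal, with diagonal entries $2-\om^2-i\g_l\om$ and off-diagonal entries $-1$. The interior temperatures are fixed by $J_2=\dots=J_{N-1}=0$, and the current through the chain is $J=J_1$. We allow $T=\infty$, meaning $d\mu=d\om/2\pi$. This is the classical chain, for which Eq.~(\ref{net}) holds at any bias.

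Write $2-\om^2-i\g'\om=z+z^{-1}$, where $z=e^{ik-\al}$, $\al>0$ and $0<k<\pi$. The conductivity of Ref.~\cite{dr} is
\beq
\kappa=\int_0^\infty p\coth\al\,d\mu,\qquad p=\frac{\sin^2k}{\sin^2k+\sinh^2\al},
\label{kappa}
\eeq
and it equals $1/(2\g')$ at $T=\infty$. For every finite chain we define $\ell$ and the scaled temperatures $\theta^*_l$ by
\beq
J=\frac{\kappa\,\Delta T}{N+\ell},\qquad
T_l=T_L-\frac{\Delta T}{\g'(N+\ell)}\,\theta_l^* .
\label{def}
\eeq
The scaled position of site $l$ is $y_l=\g'(l-1)$, and the scaled length of the chain is $\la=\g'(N-1)$.

To state the solution, let $v=\sqrt{1-\om^2/4}$ be the group velocity. Let $\av{\cdot}$ be the normalised average over $0<\om<2$ with weight $v\,d\mu$. Put
\beq
X(w)=\av{\frac{w}{\om^2-w^2}}\quad(\im w>0),\qquad
P(v)=\frac1\g+4(1-v^2)\Big[\g+2v\tanh\frac{\la}{2v}\Big].
\eeq
Inside an average, $X$ means $X(\om+i0)$. The crossover function and the limiting profile are
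\begin{align}
L(\la)&=\g+\av{\frac{1}{|X|^2P}}^{-1},\label{L}\\
\theta(y)&=\frac L2+y+\psi(y),\qquad
\psi(y)=(L-\g)\av{\frac{1-v^2}{v|X|^2P}\,
\frac{\sinh[(y-\la/2)/v]}{\cosh(\la/2v)}}.\label{theta}
\end{align}

\medskip
\noindent\textbf{Theorem.} {\it Fix $\g>0$ and $0<T\le\infty$.

(i) As $\g'+1/N\to0$, for every fixed $y_*>0$,
\beq
\g'\sum_{l:\,y_l\le y_*}[\theta^*_l-\theta(y_l)]^2\to0 .
\eeq

(ii) For all $N\ge3$ and $0<\g'\le\g$,
\beq
\g'\ell=L(\la)+\frac{2}{\pi\kappa}\ln(1+\la)+\mathcal E ,
\label{main}
\eeq
where $|\mathcal E|$ is bounded by a constant depending only on $\g$ and $T$. Moreover $\mathcal E\to0$ as $\g'+1/N\to0$, with no restriction on $\la$.

(iii) For every fixed $\g'>0$, as $N\to\infty$,
\beq
\ell=\frac{2}{\pi\g'\kappa}\ln N+O(1).
\eeq}

The profile near the right end follows from $T_l+T_{N+1-l}=T_L+T_R$. The proposal of Ref.~\cite{roy}, whose plots use $\g=1$, amounts to $L=3$, $\psi=0$ and no logarithm. In the classical chain the weight is a semicircle, so $X(w)=(\sqrt{w^2-4}-w)/2$ and $|X|=1$ on the band. Part (iii) then reads $\ell=(4/\pi)\ln N+O(1)$ for all couplings. At fixed $\la$ and $N\to\infty$, part (ii) gives
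\beq
\frac{J}{\Delta T}\to\frac1{2(\la+L)},\qquad
\frac1{L-\g}=\frac4\pi\int_0^{\pi/2}
\frac{\sin^2t\;dt}{\g^{-1}+4\cos^2t\,\big[\g+2\sin t\,\tanh\frac{\la}{2\sin t}\big]} .
\label{classical}
\eeq

The proof inserts the profile (\ref{theta}) into the exact equations for the bond currents and bounds the error it leaves. We write $\ep=\g'$, $M=N-1$ and $q=e^{-2\al}$. Until the last paragraph of the proof we assume $\ep\le\g$. The letters $c,C$ denote positive constants that depend only on $\g$ and $T$. The definition of $z$ gives
\beq
2\cos k\cosh\al=2-\om^2,\qquad 2\sin k\sinh\al=\ep\om,\qquad
2\sin\frac{k+i\al}2=\sqrt{\om^2+i\ep\om}.
\label{disp}
\eeq
The first relation implies $\om^2\le4e^\al$. The imaginary part of the last implies $2\sinh(\al/2)\ge(\ep/2)(1+\ep/\om)^{-1/2}$. Also $p\le1/\cosh^2\al$. Hence
\beq
p\le4q,\qquad e^{-\al}\le C(1+\om)^{-2},\qquad
\xi\equiv\ep(1+1/\al)\le C(1+\ep/\om)^{1/2}.
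\label{basic}
\eeq

We begin with the exact equations. Let bond $l$ join sites $l$ and $l+1$. Summing Eq.~(\ref{net}) over the first $l$ sites gives
\beq
J=\sum_{m=1}^MS_{lm}(T_m-T_{m+1}),\qquad S=\int S(\om)\,d\mu,\qquad
S_{lm}(\om)=\sum_{a\le\min(l,m)}\ \sum_{a'>\max(l,m)}4\g_a\g_{a'}\om^2|G_{aa'}|^2 .
\label{bond}
\eeq
With $(\nabla\chi)_l=\chi_{l+1}-\chi_l$ we have $\nabla\chi\cdot S\nabla\chi=\sum_{l<m}K_{lm}(\chi_l-\chi_m)^2$. The same identity at one frequency shows that $S(\om)$ is positive semidefinite.

Put $\beta=(\g-\ep)\om$. The first $N-1$ rows of $G^{-1}$ annihilate the vector
\beq
u_l=z^{1-l}-rz^{l-1},\qquad r=1-\frac{1-z^2}{1-i\beta z}.
\label{r}
\eeq
The reflection amplitude $r$ has modulus less than one, because
\beq
|1-i\beta z|^2(1-|r|^2)=2e^{-\al}(1+q)(\sinh\al+\beta\sin k)\ge e^{-\al}\g\om\sin k .
\label{abs}
\eeq
For $l\le m$ the Green's function is
\beq
G_{lm}=\frac{u_lu_{N+1-m}}W,\qquad
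W=u_{l+1}u_{N+1-l}-u_lu_{N-l}=(z^{-1}-z)z^{-M}(1-Y),\qquad Y=r^2z^{2M}.
\label{G}
\eeq
The imaginary part of the recursion for $u_l$ gives, for $l\le M$,
\begin{align}
F_l&\equiv\sum_{a\le l}\g_a\om|u_a|^2=-\im(\bar u_lu_{l+1})
=e^{\al(2l-1)}(1-\phi_l)\sin k,\label{F}\\
\phi_l&=|rz^{2l-1}|^2+\frac{2\sinh\al}{\sin k}\im(rz^{2l-1}).\nonumber
\end{align}
Since $|z^{-1}-z|^2=4(\sin^2k+\sinh^2\al)$, we obtain for $l\le m$
\beq
S_{lm}(\om)=\frac{4F_lF_{N-m}}{|W|^2}
=p\,q^{m-l}\,\frac{(1-\phi_l)(1-\phi_{N-m})}{|1-Y|^2}.
\label{S}
\eeq
For $2\le l\le m$, the relation $F_l-F_{l-1}=\ep\om|u_l|^2$ gives
\beq
V_{lm}\equiv S_{lm}(\om)-S_{l-1,m}(\om)
=(1-q)\,\frac{|1-rz^{2l-2}|^2}{1-\phi_l}\,S_{lm}(\om).
\label{V}
\eeq
For $m<l$ the same difference equals $-V_{N+1-l,N-m}$, by reflection of the chain.

The imaginary part of $W/(u_lu_{N+1-l})$ has modulus $F_l/|u_l|^2+F_{N-l}/|u_{N+1-l}|^2$. Thus $|W|^2\ge4F_lF_{N-l}$, and $0\le S_{lm}(\om)\le S_{ll}(\om)\le1$. With $d_l=\min(l,N-l)$, we have at every frequency
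\beq
\big|S_{lm}(\om)-pq^{|l-m|}\big|\le Ce^{-\al|l-m|}e^{-\al d_l}.
\label{Sb}
\eeq
For $\al M\le1$ this follows from $S_{lm}(\om)\le1$. For $\al M\ge1$ it follows from Eq.~(\ref{S}), because $|Y|\le q^M$ and $\sqrt p\,|\phi_l|\le3e^{-\al l}$. In particular $S_{lm}(\om)\le Ce^{-\al}$.

Next we show that $\theta$ solves a continuum problem on $0\le y\le\la$. Let $b=\g+1/(\g\om^2)$. We construct functions $U(y,\om)$ and $j(y,\om)$ such that
\beq
U'=j,\qquad U-v^2j'=\theta,\qquad\av j=1,\qquad
U(0)=\tfrac b2\,j(0),\qquad \la+L-U(\la)=\tfrac b2\,j(\la).
\label{kin}
\eeq
For $f_\pm=U\mp vj$ these are the Boltzmann equations $\pm vf_\pm'=\theta-f_\pm$, with walls of reflectivity $\rho=(b-2v)/(b+2v)$. Energy conservation, $\av j=1$, couples the frequencies.

We work in the Hilbert space with scalar product $\av{fh}$. Let $Qf=f-\av f$, and define
\beq
A=\om Q\om,\qquad \hat v=(1-A/4)^{1/2}.
\eeq
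Then $0\le A\le4$, and $4$ is not an eigenvalue. Since $Af=\om^2f-\om\av{\om f}$, the resolvent formula for a rank-one perturbation \cite{simon} gives
\beq
\av{\om(A-w^2)^{-1}\om}=\frac{\av{\om^2/(\om^2-w^2)}}{1-\av{\om^2/(\om^2-w^2)}}
=-1-\frac1{wX(w)} .
\label{res}
\eeq
The function $X$ is the Cauchy transform of the normalised even extension of the weight, which is H\"older continuous. So $X$ is continuous up to the real axis. It has no zero on $[0,2]$, since $\im X>0$ on $[0,2)$ and $X(2)<0$. The right side of Eq.~(\ref{res}) is therefore continuous up to the spectrum, except at $w=0$. There it is $O(1/|w|)$, which excludes an atom. Stieltjes inversion now gives
\beq
\av{\om\,\Phi(\hat v)\,\om}=\av{\Phi(v)/|X|^2}
\label{spec}
\eeq
for bounded $\Phi$. Weights of this kind are familiar from Case's method in transport theory \cite{case}.

Set $g_0=(L-\g)P(\hat v)^{-1}\om$. Equations (\ref{L}) and (\ref{spec}) give $\av{\om g_0}=1$. Define
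\beq
g(y)=\frac{\cosh[(y-\la/2)/\hat v]}{\cosh(\la/2\hat v)}\,g_0,\qquad
j=1+Q\om g,\qquad U=\frac L2+y+Q\om\hat v^2g' .
\eeq
The vector $g$ is smooth for $0<y<\la$, and $g$ and $\hat vg'$ are continuous up to the ends. Clearly $\av j=1$, and $U'=j$ because $\hat v^2g''=g$. The definition of $A$ gives, for any vector $h$,
\beq
v^2Q\om h=Q\om\hat v^2h-\tfrac14\av{\om Ah}.
\label{inter}
\eeq
Hence $U-v^2j'=L/2+y+\av{\om Ag'}/4$, which equals $\theta$ by Eq.~(\ref{spec}). To check the boundary condition, write the definition of $g_0$ as
\[
g_0/\g+\om Q\om\,[\g+2\hat v\tanh(\la/2\hat v)]\,g_0=(L-\g)\om .
\]
Dividing by $\om$ and using $j(0)=\om g_0$ gives
\[
bj(0)=L-2Q\om\hat v\tanh(\la/2\hat v)g_0=2U(0).
\]
The condition at $y=\la$ follows by symmetry. This proves Eq.~(\ref{kin}).

We need two properties of this solution. First, $c\le P\le C$ and $\av{v^{-2}}<\infty$, while Eq.~(\ref{inter}) gives $\av{(vQ\om h)^2}\le4\av{(\hat vh)^2}$. So, uniformly in $\la$, we have $L\le C$ and
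\beq
|\psi|+|\psi'|+\av{(j-1)^2}^{1/2}+\av{(vj')^2}^{1/2}\le Ce^{-\min(y,\la-y)} .
\label{decay}
\eeq
Second, $j-v^2j''=\theta'$, with $bj/2-v^2j'=\theta(0)$ at $y=0$ and the mirror condition at $y=\la$. On any closed frequency interval inside $(0,2)$, Green's formula for this equation gives
\beq
2vj(y)=\int\hat S(y,y')\,d\theta(y'),\qquad
\hat S(y,y')=e^{-(y'-y)/v}\,
\frac{(1-\rho e^{-2y/v})(1-\rho e^{-2(\la-y')/v})}{1-\rho^2e^{-2\la/v}}\quad(y\le y').
\label{green}
\eeq
The kernel $\hat S$ is symmetric. The measure $d\theta$ is $\theta'dy$ together with an atom of mass $\theta(0)$ at each end.

We now return to the finite chain and take the trial profile $\theta_1=0$, $\theta_N=\la+L$, and $\theta_l=\theta(y_l)$ otherwise. Write $s_m=\theta_{m+1}-\theta_m=\ep+\sigma_m$. By Eq.~(\ref{decay}), $\sigma_1$ and $\sigma_M$ are bounded, and $|\sigma_m|\le C\ep e^{-\ep d_m}$ on the other bonds. In particular $\sum|\sigma_m|\le C$. By Eqs.~(\ref{def}) and (\ref{bond}) the true profile obeys $S\nabla\theta^*=\ep\kappa\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. The residual of the trial profile is
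\beq
e=\ep\kappa\mathbf1-Ss=\int e(\om)\,d\mu,\qquad e(\om)=\ep p\coth\al\,\mathbf 1-S(\om)s .
\eeq
Put $\|f\|_*^2=f\cdot S^{-1}f$. We have $e=S(\nabla\theta^*-s)$ and $\theta^*_N-\theta^*_1=\ep(N+\ell)$. Evaluating $\nabla\theta^*\cdot e$ in two ways gives the exact identity
\beq
\ep\kappa\,(\ep\ell+\ep-L)=\ep\sum_le_l+\sigma\cdot e+\|e\|_*^2 .
\label{id}
\eeq
Here $|\sigma\cdot e|\le(\sigma\cdot S\sigma)^{1/2}\|e\|_*\le C\|e\|_*$. On the interval $1\le\om\le\sqrt2$, Eq.~(\ref{disp}) gives $\sin k\ge\sqrt3/2$ and $\al\le\ep$. This interval alone shows that $\ep\kappa\ge c$. Part (ii) will therefore follow if
\beq
R\equiv\|e\|_*+\Big|\ep\sum_le_l-\frac{2\ep}\pi\ln(1+\la)\Big|
\label{R}
\eeq
is bounded and tends to zero with $\ep+1/N$.

To estimate $\|\cdot\|_*$ we use the same frequency interval. There $1-|r|\ge c$ by Eq.~(\ref{abs}), so Eq.~(\ref{G}) gives $K_{lm}\ge c\g_l\g_m$ whenever $\ep|l-m|\le4\g$. Give site $l$ the weight $\g_l$. Starting from the left, divide the chain into blocks, closing each block as soon as its weight reaches $\g$. The first block is $\{1\}$, and every block has weight in $[\g,2\g)$. Let $\bar\chi_l$ be the weighted mean of $\chi$ over the block containing $l$. Keeping only pairs of sites in equal or adjacent blocks, we find
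\beq
\nabla\chi\cdot S\nabla\chi\ge c\sum_l\g_l(\chi_l-\bar\chi_l)^2+c\sum_l(\nabla\bar\chi)_l^2 .
\label{coer}
\eeq
For a bond vector $f$, with $f_0=f_N=0$, it follows that
\beq
\|f\|_*\le C\|f\|,\qquad
\|f\|^2\equiv\sum_{l=1}^N\Big[\g_lf_l^2+\frac{(f_l-f_{l-1})^2}{\g_l}\Big].
\label{stab}
\eeq
Indeed, $f\cdot\nabla\chi=f\cdot\nabla\bar\chi-\sum_l(f_l-f_{l-1})(\chi_l-\bar\chi_l)$. The vector $\nabla\bar\chi$ is nonzero on at most one bond per block. The maximum of $f_l^2$ over a block is at most $C$ times the contribution of that block to $\|f\|^2$. The Cauchy--Schwarz inequality and Eq.~(\ref{coer}) then give $|f\cdot\nabla\chi|\le C\|f\|(\nabla\chi\cdot S\nabla\chi)^{1/2}$, which is Eq.~(\ref{stab}).

Part (i) also follows from $R\to0$. Take $\chi_l=\theta_l^*-\theta_l$ in Eq.~(\ref{coer}). The left side is $\|e\|_*^2$, the first block has mean zero, and the region $y_l\le y_*$ meets a bounded number of blocks.

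We first bound the residual at an arbitrary frequency. Write $e(\om)=e^0-S(\om)\sigma$, where $e^0_l=\ep[p\coth\al-\sum_mS_{lm}(\om)]$. With $n_l=\min(l-1,N-l)$, we claim that
\beq
|e_l^0|\le C\xi e^{-\al d_l},\qquad
|e^0_l-e^0_{l-1}|\le C\ep e^{-\al n_l}\quad(2\le l\le M).
\label{e0}
\eeq
The first bound is the sum of Eq.~(\ref{Sb}) over $m$, since $\sum_{m\in\mathbb Z}q^{|m|}=\coth\al$. For the second, note that $e^0_{l-1}-e^0_l=\ep(Z_l-Z_{N+1-l})$, where
\[
Z_l=\sum_{m\ge l}V_{lm}=\frac{|1-rz^{2l-2}|^2}{|1-Y|^2}\sum_{m=l}^M(1-q)q^{m-l}\,p(1-\phi_{N-m}).
\]
If $\al M\ge1$, summing the geometric series gives $Z_l=p+O(e^{-\al n_l})$. If $\al M\le1$, then $1-|Y|$ is at least $1-|r|^2$ and at least $c\al M$. Equations (\ref{r}), (\ref{abs}) and (\ref{F}) then give
\[
0\le p(1-\phi_m)\le\frac{p\g\om|1-r|^2}{\sin k}+C\al M\le4(1-|r|^2)+C\al M\le C(1-|Y|).
\]
Thus $0\le Z_l\le C\al M/(1-|Y|)\le C$. This proves Eq.~(\ref{e0}).

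Let $\Gamma(\om)=\om^{-3/4}(1+\om)^{-5/4}$, which is integrable on $(0,\infty)$. Equations (\ref{basic}), (\ref{Sb}) and (\ref{e0}) give
\[
\|e^0\|\le C(1+\xi)^{3/2}e^{-\al}\le C\Gamma,\qquad
\sigma\cdot S(\om)\sigma\le C\Gamma,\qquad
\ep\,|\mathbf1\cdot S(\om)\sigma|\le C\Gamma .
\]
For a set $\cA$ of frequencies, let $e^\cA$ and $S^\cA$ be the integrals of $e(\om)$ and $S(\om)$ over $\cA$ against $d\mu$. Let $\Gamma_\cA=\int_\cA\Gamma\,d\om$. Since $0\le S^\cA\le S$, we have $\|S^\cA\sigma\|_*^2\le\sigma\cdot S^\cA\sigma$. Consequently
\beq
\|e^\cA\|_*\le C\,\Gamma_\cA^{1/2}.
\label{bad1}
\eeq

The logarithm comes from $\Omega(\om)=\ep\sum_le^0_l$. By Eq.~(\ref{e0}), $|\Omega|\le C\xi\min(\la,\xi)e^{-\al}$. For $\om\ge\ep$ this is at most $C\Gamma$. For $\tau=\om/\ep\le1$ it gives
\beq
|\Omega|\le C\min(\la\tau^{-1/2},\tau^{-1}).
\label{Ob}
\eeq
For $\tau$ below a small constant $\tau_0$, Eqs.~(\ref{disp}) and (\ref{r}) show that $k$ and $\al$ both equal $\ep\sqrt{\tau/2}\,[1+O(\tau)]$. They also give $p=1/2+O(\tau)$ and $r=1+O(\sqrt\tau)$. Suppose in addition that $\tau\ge\la^{-2}$, so that $\al M\ge c$. In the sum of Eq.~(\ref{S}) over $l$ and $m$, we may then drop $Y$ and $\phi_l\phi_{N-m}$ and extend the geometric series to infinity. Each step costs $O(\al^{-2}e^{-\al M/2})$. Up to this error,
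\[
\frac{\Omega}{\ep^2}=\frac p{2\sinh^2\al}+2p\coth\al\sum_{l\ge1}\phi_l
=\frac p{2\sinh^2\al}+2p\coth\al\Big[\frac{|r|^2}{2\sinh2\al}
+\frac{2\sinh\al}{\sin k}\,\im\frac r{z^{-1}-z}\Big].
\]
Since $z^{-1}-z=2\al(1-i)[1+O(\tau)]$, the three terms are $1/(4\al^2)$, $1/(4\al^2)$ and $1/(2\al^2)$ to leading order. Therefore
\beq
\Omega=\frac2\tau\big[1+O(\sqrt\tau)+O(e^{-c\la\sqrt\tau})\big],\qquad\la^{-2}\le\tau\le\tau_0 .
\label{O}
\eeq
We integrate this against $d\mu=\ep[1+O(\tau^2)]\,d\tau/2\pi$ and use Eq.~(\ref{Ob}) on the rest of $0<\tau<1$. The result is $(2\ep/\pi)\ln(1+\la)+O(\ep)$. This also holds when the range in Eq.~(\ref{O}) is empty, because $\la$ is then bounded. So for every $\cA$ that contains $(0,\ep)$,
\beq
\Big|\ep\sum_le^\cA_l-\frac{2\ep}\pi\ln(1+\la)\Big|\le C(\ep+\Gamma_\cA).
\label{bad2}
\eeq
Taking $\cA=(0,\infty)$ in Eqs.~(\ref{bad1}) and (\ref{bad2}) proves that $R$ is bounded.

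To prove that $R\to0$, fix a small $\delta>0$ and consider the band $\cB=[\delta,2-\delta]$. Let $\ep$ be small compared with $\delta$. From here on the $O$ symbols may depend on $\delta$, but not on $\ep$, $N$ or the sites. On $\cB$, the function $k+i\al$ is analytic in $(\om,\ep)$ near $\ep=0$, and
\[
2\al=\frac\ep v[1+O(\ep)],\qquad \partial_\om\al=O(\ep),\qquad
\partial_\om k=\frac1v+O(\ep),\qquad p=1+O(\ep),\qquad|r|^2=\rho+O(\ep).
\]
Also $\rho$ is bounded away from one. Put $\Lambda=(1-|Y|^2)/|1-Y|^2$. Equations (\ref{S}) and (\ref{V}) become
\begin{align*}
S_{lm}(\om)&=\Lambda\hat S(y_l,y_m)+O(\ep e^{-|y_l-y_m|/2}),\\
\frac{V_{lm}}\ep&=\Lambda\Big[\partial_y\hat S(y_l,y_m)
-\frac{2\hat S(y_l,y_m)\,\re(rz^{2l-2})}{v(1-\rho e^{-2y_l/v})}\Big]+O(\ep e^{-|y_l-y_m|/2}).
\end{align*}
The derivative is taken on the side $y\le y'$. Now $s_m$ is the mass that $d\theta$ gives to $[y_m,y_{m+1}]$, and $\theta'$ is bounded. Summing against $s_m$ and using Eq.~(\ref{green}), we find for $I=S(\om)s$
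\begin{align}
I_l&=2vj(y_l)\Lambda+O(\ep),\nonumber\\
\frac{I_l-I_{l-1}}\ep&=\Lambda\big[2vj'(y_l)+h_1\re(rz^{2l-2})+h_2\re(rz^{2N-2l})\big]+O(\ep).
\label{I}
\end{align}
Here $h_1=-2[v(1-\rho e^{-2y_l/v})]^{-1}\int_{y'\ge y_l}\hat S(y_l,y')\,d\theta(y')$, and $-h_2$ is its mirror image. The kernel $\hat S$ and its derivatives decay exponentially in $|y-y'|$. So $vj$, $vj'$, $h_1$, $h_2$ and their $\om$ derivatives are $O(1)$.

The interference terms average out in the frequency integral, as they do in the ballistic chain \cite{rd}. Expand $\Lambda=1+2\re\sum_{n\ge1}Y^n$, with $Y=r^2q^Me^{2ikM}$. The amplitude $r^2q^M$ has modulus bounded away from one and an $\om$ derivative that is $O(1)$. Apart from $2vj$ and $2vj'$, every resulting term in Eq.~(\ref{I}) carries a phase $e^{2ikn'}$. In the first line $|n'|\ge M$, and in the second $|n'|\ge n_l$. One integration by parts gains a factor $1/|n'|$, and the sum over $n$ converges geometrically. Since $\ep p\coth\al=2v+O(\ep)$, we obtain
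\begin{align}
e_l^\cB&=\int_\cB2v[1-j(y_l)]\,d\mu+O(\ep+1/M),\nonumber\\
\frac{e^\cB_l-e^\cB_{l-1}}\ep&=-\int_\cB2vj'(y_l)\,d\mu+O(\ep+1/n_l).
\label{good}
\end{align}

Because $\av j=1$ and $\av{j'}=0$, both integrals vanish when extended to all of $(0,2)$. By the Cauchy--Schwarz inequality and Eq.~(\ref{decay}), each has modulus at most $C\delta'e^{-\ep n_l}$. Here $\delta'^2=\av{v^{-2}1_{\om\notin\cB}}$, and $C$ does not depend on $\delta$.

The left sides of Eq.~(\ref{good}) are $O(e^{-c\ep n_l})$. For the part $e^0$ this is Eq.~(\ref{e0}). For the part $S(\om)\sigma$ it follows from the decay of $\sigma_m$, $S_{lm}(\om)$ and $V_{lm}/\ep$. The two remainders in Eq.~(\ref{good}) are therefore $O(e^{-c\ep n_l})$ as well. Both
\[
\ep\sum_{n\ge0}\min(\ep+1/M,\,e^{-c\ep n})\qquad\text{and}\qquad
\ep\sum_{n\ge1}\min(\ep+1/n,\,e^{-c\ep n})^2
\]
tend to zero with $\ep+1/N$. It follows that $\limsup\big(\|e^\cB\|+\ep\sum_l|e_l^\cB|\big)\le C\delta'$. Apply Eq.~(\ref{stab}) to $e^\cB$, and Eqs.~(\ref{bad1}) and (\ref{bad2}) to the complement $\cA$ of $\cB$. This gives $\limsup R\le C(\delta'+\Gamma_\cA^{1/2})$. Letting $\delta\to0$ proves parts (i) and (ii).

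Part (iii) follows from part (ii) when $\ep\le\g$. For fixed $\ep>\g$ we repeat the proof that $R$ is bounded, with constants that may depend on $\ep$. Equation (\ref{disp}) gives $\re(1-i\beta z)\ge\g/\ep$, so $r=z(z-i\beta)/(1-i\beta z)$ is bounded. Equations (\ref{Sb}) and (\ref{O}) then hold after the thresholds on $\al M$ are raised to a larger constant. The norm $\|\cdot\|$ is now equivalent to the Euclidean norm, so the second bound in Eq.~(\ref{e0}) is not needed. Finally, on $1\le\om\le\sqrt2$ the factors $1-rz^{2l-2}$ never vanish, because $F_l>0$, and they tend uniformly to one as $l$ grows. Hence $K_{l,l+1}\ge c$, which gives Eq.~(\ref{stab}). The other steps are unchanged, and the proof is complete.

We can now compare the result with a constant mean free path. The function $P$ is strictly increasing and concave in $\la$. So is $L$, since $L-\g$ is proportional to a weighted harmonic mean of $P$. No constant $\ell$ is therefore exact across the crossover, at any temperature. The square bracket in $P$ lies between $\g$ and $\g+2$, and Eqs.~(\ref{res}) and (\ref{spec}) turn this into
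\beq
\av{\frac{\om^2}{\g^{-1}+\g\om^2}}^{-1}=L(0)\le L(\la)\le
\av{\frac{\om^2}{\g^{-1}+(\g+2)\om^2}}^{-1}-2 .
\label{Lb}
\eeq
In the classical chain $L(0)=\g+(1+\sqrt{1+4\g^2})/(2\g)$. Then $\Delta T/[2L(0)]$ is the ballistic current of Rieder, Lebowitz and Lieb \cite{rll}, as it must be. For $\g=1$ we get
\[
2.618\ldots=\frac{3+\sqrt5}2\le L(\la)\le\frac{3+\sqrt{13}}2=3.302\ldots
\]
In this case $L(\infty)>3$. To see it, subtract $\sin^2t/(1+8\cos^2t)$, which would give $L=3$, from the integrand of Eq.~(\ref{classical}). The difference is $\sin^22t\,(1-2\sin t)/[P(\sin t)(1+8\cos^2t)]$. It is positive only for $t<\pi/6$, where it is outweighed by its value at $\pi/2-t$. Thus $L$ passes through $3$ exactly once and stays within $13\%$ of it, which explains the success of $\ell=3/\g'$ at high temperature. At low temperature, $\av{\om^2}=4\pi^2T^2/5+O(T^4)$ and $\av{\om^4}=O(T^4)$. Equation (\ref{Lb}) then gives, uniformly in $\la$,
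\beq
L(\la)=\frac5{4\pi^2\g T^2}+O(1)\qquad(T\to0).
\eeq
The weak coupling crossover length thus diverges on cooling, because the fixed ends reflect long waves almost completely.

In summary, we have obtained the temperature profile and the current of the self-consistent chain throughout the crossover, with an error that is controlled uniformly in $\g'N$. The closed form exists because one operator, $A$, governs both the decay of the boundary layers and the frequency dependent reflection at the walls. The logarithm has a different origin. It comes from the overdamped frequencies $\om\ll\g'$, which penetrate a distance of order $(\g'\om)^{-1/2}$ and are absent from the Boltzmann equation. Part (iii) establishes a correction of the type seen numerically in Ref.~\cite{lo}, and gives its coefficient at every finite coupling and every temperature. Through the equivalence of Ref.~\cite{dvl}, the classical results also hold for a chain whose interior velocities flip at rate $\g'/2$. Our profile is a mean square limit and does not resolve the lattice-scale layer next to each end \cite{rll}. The quantum results, like those of Ref.~\cite{roy}, concern linear response.

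\end{document}
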